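\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{MainThm}{Main Theorem}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\TOLLS{{\tt TOLLS}}
\newcommand\net{{\tt net}}

\begin{document}
\pagestyle{plain}
\title{A commutative polyhedral Littlewood-Richardson rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $n\geq 2$ and let $\lambda,\mu,\nu\in\Z^n$ be dominant weights of $GL_n$ with $|\lambda|+|\mu|=|\nu|$. The {\bf Littlewood-Richardson coefficient} $c_{\lambda,\mu}^{\nu}$ is the multiplicity of $V_\nu$ in $V_\lambda\otimes V_\mu$. Put $\nu^*=(-\nu_n,\ldots,-\nu_1)$. The coefficient is unchanged if we permute $\lambda,\mu,\nu^*$, or dualize all three. The most basic of these twelve symmetries is
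\begin{equation}
\label{eqn:comm}
c_{\lambda,\mu}^{\nu}=c_{\mu,\lambda}^{\nu}.
\end{equation}

A {\bf polyhedral rule} is a rational polyhedral cone in $\R^{3n}\times\R^N$ whose fiber over $(\lambda,\mu,\nu)$ has $c_{\lambda,\mu}^\nu$ integer points. The Berenstein-Zelevinsky triangles \cite{BZ} and the Knutson-Tao hives \cite{KT} are such rules. Six of the twelve symmetries act linearly on them, but (\ref{eqn:comm}) is not among these. It requires a piecewise linear bijection; see \cite{PV,HK}. The carton rule of Thomas and Yong \cite{TY} displays all of $S_3$. However, it depends on three auxiliary tableaux and its number of coordinates grows with the shapes, so it is not given by a cone. There is a cone that displays (\ref{eqn:comm}) for $n=3$ \cite{BK}. We know of none in the literature for general $n$.

We construct a polyhedral rule, the {\bf toll rule}, whose polytopes for the two sides of (\ref{eqn:comm}) are \emph{equal}. The same rule turns the Schur positivity inequalities of Lam-Postnikov-Pylyavskyy and Speyer into inclusions of polytopes. It also yields $S_3$-symmetric polyhedral rules for all classical groups in the stable range.

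Let $\Delta_m=\{(i,j)\in\Z^2: i,j\geq 0,\ i+j\leq m\}$ and $\Delta=\Delta_n$. The {\bf level} of a vertex $a=(i,j)$ is $|a|=i+j$. Color $a$ {\bf white} if $|a|\equiv n \pmod 2$ and {\bf black} otherwise. Call $a$ {\bf interior} if $i,j>0$ and $|a|<n$. The {\bf rim} is the lattice path $r_0,r_1,\ldots,r_{2n}$ that runs along the axes from $(n,0)$ through $(0,0)$ to $(0,n)$. Its black vertices $b_i=r_{2i-1}$, for $1\leq i\leq n$, are the {\bf terminals}. All other black vertices are interior.

Suppose $f$ assigns a number to each interior vertex. Extend it to the remaining white vertices by
\begin{equation}
\label{eqn:boundary}
f(r_{2k})=\sum_{i\leq k}(\lambda_i+\mu_i),\qquad f(n-k,k)=\sum_{i\leq k}\nu_i\qquad(0\leq k\leq n).
\end{equation}
Write $e_1=(1,0)$ and $e_2=(0,1)$. For $a\in\Delta_{n-1}$ and any function $f$ defined at the neighbors of $a$ in $\Delta$, set
\[
M_f(a)=\begin{cases}
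\max\{f(a-e)+f(a+e): e\in\{e_1,e_2\},\ a-e\in\Delta\}&\text{if } a\neq(0,0),\\
f(e_1)+f(e_2)&\text{if } a=(0,0).
\end{cases}
\]
Say $a$ and $b$ are {\bf diagonal neighbors} if $a-b=(\pm1,\pm1)$. We then write $u,u'$ for the other two corners of their unit square. Let $G$ be the graph on the black vertices that joins diagonal neighbors. The {\bf length} of its edge $ab$ is
\[
\ell(ab)=2f(u)+2f(u')-M_f(a)-M_f(b).
\]
Lengths involve only white values. The value of $f$ at an interior black vertex is the {\bf toll} there.

Choose, once for each $n$, a total order $\prec$ on the black vertices in which the terminals come last. A {\bf route} is a walk $\omega=(a_0,a_1,\ldots,a_q)$ in $G$, with $q\geq1$, such that
\begin{itemize}
\item[(R1)] the intermediate vertices $a_1,\ldots,a_{q-1}$ are interior and $\prec$-smaller than both $a_0$ and $a_q$;
\item[(R2)] if $a_s=a_t$ with $0<s<t<q$, then $a_s\prec a_p$ for some $s<p<t$.
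\end{itemize}
There are finitely many routes. The {\bf net length} of $\omega$ is
\[
\net(\omega)=\sum_{t=1}^{q}\ell(a_{t-1}a_t)-2\sum_{t=1}^{q-1}f(a_t).
\]
A {\bf toll filling} is an integer-valued $f$ such that
\begin{itemize}
\item[(T1)] all tolls are nonnegative, and $f(1,1)\leq f(0,0)$ if $n$ is even;
\item[(T2)] $\net(\omega)\geq0$ for each route $\omega$ from an interior vertex to itself;
\item[(T3)] $\net(\omega)\geq|(\lambda_i-\mu_i)-(\lambda_j-\mu_j)|$ for each route $\omega$ from $b_i$ to $b_j$, where $i=j$ is allowed.
\end{itemize}
Denote the set of toll fillings by $\TOLLS_{\lambda,\mu}^{\nu}\subseteq\Z^{\binom{n-1}{2}}$.

\begin{MainThm}
We have $c_{\lambda,\mu}^{\nu}=\#\TOLLS_{\lambda,\mu}^{\nu}$. Conditions {\rm (T1)--(T3)}, together with dominance and $|\lambda|+|\mu|=|\nu|$, define a rational polyhedral cone $C_n\subseteq\R^{3n}\times\R^{\binom{n-1}{2}}$. This cone is invariant under $(\lambda,\mu,\nu,f)\mapsto(\mu,\lambda,\nu,f)$.
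\end{MainThm}

Once $\lambda+\mu$ is fixed, the pair $(\lambda,\mu)$ enters the rule only through its {\bf spread}, the matrix
\[
\delta(\lambda,\mu)=\big(\,|(\lambda_i-\mu_i)-(\lambda_j-\mu_j)|\,\big)_{1\leq i,j\leq n}.
\]
We compare spreads entry by entry.

\begin{Corollary}
\label{cor:incl}
Suppose $\lambda'+\mu'=\lambda+\mu$ and $\delta(\lambda',\mu')\leq\delta(\lambda,\mu)$. Then
\[
\TOLLS_{\lambda,\mu}^{\nu}\subseteq\TOLLS_{\lambda',\mu'}^{\nu}.
\]
The difference $c_{\lambda',\mu'}^{\nu}-c_{\lambda,\mu}^{\nu}$ counts the fillings in the larger set that violate {\rm (T3)} for $(\lambda,\mu)$. Even with the weights written in binary, this difference is in $\#{\sf P}$, and the resulting injection on hives is computable in polynomial time.
\end{Corollary}

The inequality $c_{\lambda,\mu}^{\nu}\leq c_{\lambda',\mu'}^{\nu}$ is not new. It was conjectured by Lam, Postnikov and Pylyavskyy (see \cite{DP}, and also \cite{CFS}), who proved its best known cases using Temperley-Lieb immanants \cite{LPP}. Speyer \cite{Speyer} proved it in general by a log-concavity argument. What Corollary~\ref{cor:incl} adds is an injection, and a combinatorial interpretation of the difference in the sense of \cite{Pak}. Section~2.3 gives the version for skew shapes, along with some four-term inequalities.

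Next, let $\lambda^1,\lambda^2,\lambda^3$ be partitions with at most $n$ parts. For large $m$, the dimension of the invariants in the corresponding triple tensor product for $Sp_{2m}$ or $O_m$ is independent of $m$. It is the {\bf Newell-Littlewood number}; see \cite{Koike,GOY}. Given three more such partitions $\mu^1,\mu^2,\mu^3$, the {\bf stable $GL$ multiplicity} is defined likewise, using the $GL_m$-modules with highest weights $(\lambda^i,0,\ldots,0,(\mu^i)^*)$.

\begin{Corollary}
\label{cor:stable}
For each $n$, the Newell-Littlewood numbers count the integer points in the fibers of a rational polyhedral cone on which their $S_3$-symmetry acts by permuting coordinates. The same holds for the stable $GL$ multiplicities and their symmetry group $S_3\times\Z_2$.
\end{Corollary}

We do not obtain a cone with linear $S_3$-symmetry for $GL_n$ outside the stable range. Whether one exists for every $n$ remains open.

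Section~2 contains the proofs. We first pass from hives to Speyer's skeps \cite{Speyer}, by running half of the Henriques-Kamnitzer commutor \cite{HK}. This step is due to Speyer, as is the observation that half of the entries of a skep obey a system of difference constraints; we reprove what we need. The new step compresses the solutions of this system in a way that forgets their sign and preserves convexity. It is in the spirit of Stanley's transfer map from order polytopes to chain polytopes \cite{Stanley}. Section~3 works through an example.

\section{Hive facts and proof of the Main Theorem}

\subsection{Hives and skeps}
Triangulate $\Delta$ by the segments in directions $e_1$, $e_2$ and $e_1-e_2$. Two small triangles with a common edge form a rhombus. A {\bf hive} is a function $h:\Delta\to\Z$ such that in each rhombus, the sum at the ends of the common edge is at least the sum at the other two vertices. It has {\bf type} $(\lambda,\mu,\nu)$ if
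\begin{equation}
\label{eqn:hyp}
h(n-k,k)=\nu_1+\cdots+\nu_k\qquad(0\leq k\leq n)
\end{equation}
and its {\bf rim increments} $h(r_k)-h(r_{k-1})$ are $\lambda_1,\ldots,\lambda_n,\mu_1,\ldots,\mu_n$. There are $c_{\lambda,\mu}^{\nu}$ hives of this type \cite{KT}; see also \cite{Buch}. This is the only outside result that the Main Theorem uses.

We name four kinds of inequalities for $h:\Delta\to\Z$. For $a\in\Delta_{n-1}$ and a diagonal neighbor $b\in\Delta$, let
\begin{align*}
I(a,b):&\quad h(a)+h(b)\leq h(u)+h(u'),\\
J(a,b):&\quad M_h(a)-h(a)+h(b)\leq h(u)+h(u').
\end{align*}
Suppose $w-a$ and $w'-a$ are perpendicular unit vectors, $b=a+w-w'$, and all four points lie in $\Delta$. The {\bf parallelogram inequality} with {\bf center} $a$ and {\bf tip} $b$ is
\[
P(a;w,w'):\quad h(w')+h(b)\leq h(a)+h(w).
\]
It is the same inequality as $P(w;a,b)$. So we may always choose its center to have level of whichever parity we like. Finally, let $K$ be the inequality $h(1,1)\leq h(0,0)$.

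If $a\neq(0,0)$, the terms of $M_h(a)$ are $h(v)+h(2a-v)$, for those $v\in\{u,u'\}$ with $2a-v\in\Delta$. Substituting $v=u'$ in $J(a,b)$ gives $P(a;u,2a-u')$, and similarly for $v=u$. Hence:
\begin{itemize}
\item[$(*)$] For $a\neq(0,0)$, the condition $J(a,b)$ is the conjunction of the one or two parallelogram inequalities with center $a$ and tip $b$. Also, $J((0,0),(1,1))$ is $K$.
\end{itemize}

A {\bf skep} is a function $h:\Delta\to\Z$ that satisfies $J(a,b)$ and $J(b,a)$ for each edge $ab$ of $G$, and also $K$ if $n$ is even. It has {\bf type} $(\lambda,\mu,\nu)$ if (\ref{eqn:hyp}) holds and its rim increments are $\lambda_1,\mu_1,\lambda_2,\mu_2,\ldots,\lambda_n,\mu_n$.

For $1\leq m\leq n$ put
\[
A_m=\{a\in\Delta_{m-1}:|a|\equiv m-1\!\!\pmod 2\}.
\]
Let $\tau_m$ replace $h(a)$ by $M_h(a)-h(a)$ for every $a\in A_m$. For these $a$, the number $M_h(a)$ involves no vertex of $A_m$. Thus $\tau_m$ is an involution.

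\begin{Lemma}[{cf.\ \cite{HK,Speyer}}]
\label{lemma:skep}
The map $\tau_{n-1}\cdots\tau_2\tau_1$ is a bijection from hives of type $(\lambda,\mu,\nu)$ to skeps of type $(\lambda,\mu,\nu)$.
\end{Lemma}

\begin{proof}
The map is a bijection on all functions $\Delta\to\Z$. We follow the inequalities and the boundary separately.

\medskip
\noindent
\underline{The inequalities:} Let ${\mathcal S}_m$ consist of the parallelogram inequalities with all four vertices in $\Delta_m$, together with $K$ if $m\geq2$. In particular ${\mathcal S}_1$ is empty. Let $K_m$ mean $K$ for even $m$, and no condition for odd $m$. Choose all centers to have level congruent to $m-1$. Then $(*)$ shows that ${\mathcal S}_m$ is equivalent to
\begin{equation}
\label{eqn:Sm}
K_m,\quad\text{and}\quad J(a,b)\text{ for all diagonal neighbors }a,b\in A_m.
\end{equation}
Since $A_n$ is the set of black vertices, ${\mathcal S}_n$ defines skeps.

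Now let $m<n$. Write ${\mathcal H}_{m+1}$ for the parallelogram inequalities in $\Delta_{m+1}$ having a center $a$ of level $m+1$. For these $\{w,w'\}=\{a-e_1,a-e_2\}$. So they are exactly the rhombus inequalities whose common edge joins levels $m$ and $m+1$, and they involve only those two levels. Write ${\mathcal I}_m$ for the inequalities $I(a,a+e_1+e_2)$ with $|a|=m-1$. These are the rhombus inequalities whose common edge lies in level $m$. Thus hives are defined by ${\mathcal I}_m$ and ${\mathcal H}_{m+1}$ for $1\leq m<n$.

With the same choice of centers as before, ${\mathcal S}_{m+1}$ is equivalent to
\begin{equation}
\label{eqn:Sm1}
K_m,\quad {\mathcal H}_{m+1},\quad\text{and}\quad J(a,b)\text{ for all diagonal neighbors }a\in A_m,\ b\in\Delta.
\end{equation}
The first two conditions involve no vertex of $A_m$, so $\tau_m$ does not affect them. If $b\in A_m$, then $J(a,b)$ for $\tau_mh$ is $J(b,a)$ for $h$. If $b\notin A_m$, then $|a|=m-1$ and $b=a+e_1+e_2$, and $J(a,b)$ for $\tau_mh$ is $I(a,b)$ for $h$. Comparing (\ref{eqn:Sm}) with (\ref{eqn:Sm1}), we conclude that
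\[
\tau_mh\text{ satisfies }{\mathcal S}_{m+1}\iff h\text{ satisfies }{\mathcal S}_m,\ {\mathcal I}_m\text{ and }{\mathcal H}_{m+1}.
\]
The maps $\tau_1,\ldots,\tau_{m-1}$ change nothing in levels $\geq m-1$, so they do not affect ${\mathcal I}_m$ or ${\mathcal H}_{m+1}$. By induction, $\tau_{n-1}\cdots\tau_1h$ satisfies ${\mathcal S}_n$ if and only if $h$ is a hive.

\medskip
\noindent
\underline{The boundary:} Level $n$ never changes. For $0<k<2n$ we have $M_h(r_k)=h(r_{k-1})+h(r_{k+1})$. Hence $\tau_m$ exchanges the two rim increments adjacent to each of $r_{n-m+1},r_{n-m+3},\ldots,r_{n+m-1}$. By induction, $\tau_m\cdots\tau_1$ rearranges $\lambda_1,\ldots,\lambda_n,\mu_1,\ldots,\mu_n$ into
\[
\lambda_1,\ldots,\lambda_{n-m-1},\ \ \lambda_{n-m},\mu_1,\lambda_{n-m+1},\mu_2,\ldots,\lambda_n,\mu_{m+1},\ \ \mu_{m+2},\ldots,\mu_n.
\]
For $m=n-1$ this is the sequence required of a skep.
\end{proof}

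\subsection{Proof of the rule}
The white boundary values of a skep of type $(\lambda,\mu,\nu)$ are those in (\ref{eqn:boundary}). Fix arbitrary integers at the interior white vertices as well. These determine $M(a)$ for each black $a$, and $\ell(ab)$ for each edge of $G$. We give a bijection between the skeps and the toll fillings having these white values.

For black $a$, put $Y(a)=2h(a)-M(a)$. The inequality $J(a,b)$ becomes $Y(b)-Y(a)\leq\ell(ab)$. At a terminal, $Y$ is the preceding rim increment minus the following one. So our skeps correspond to the integer functions $Y$ on the black vertices with
\begin{equation}
\label{eqn:side}
Y(a)\equiv M(a)\!\!\pmod 2,\qquad Y(b_i)=\lambda_i-\mu_i,
\end{equation}
and
\begin{equation}
\label{eqn:lip}
|Y(a)-Y(b)|\leq\ell(ab)\quad\text{for each edge $ab$ of $G$}.
\end{equation}
The two conditions in (\ref{eqn:side}) are compatible, since $M(b_i)\equiv\lambda_i+\mu_i\pmod 2$.

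List the interior black vertices as $z_1\prec\cdots\prec z_k$. We will trade the values $Y(z_1),\ldots,Y(z_k)$ for tolls $x_1,\ldots,x_k$, one at a time. For $0\leq s\leq k$, let $B_s$ be the set of black vertices other than $z_1,\ldots,z_s$. For $a,b\in B_s$, possibly equal, an {\bf $s$-route} from $a$ to $b$ is a route whose intermediate vertices lie in $\{z_1,\ldots,z_s\}$. Let $D_s(a,b)$ be the least net length of such a route, or $\infty$ if there is none. It is symmetric in $a$ and $b$, and the only tolls it involves are $x_1,\ldots,x_s$.

By (R2), an $s$-route visits $z_s$ at most once. If it does, it splits there into two $(s-1)$-routes. Conversely, joining $(s-1)$-routes from $a$ to $z_s$ and from $z_s$ to $b$ gives an $s$-route. It follows that there are finitely many routes, and that
\begin{equation}
\label{eqn:rec}
D_s(a,b)=\min\big\{D_{s-1}(a,b),\ D_{s-1}(a,z_s)+D_{s-1}(z_s,b)-2x_s\big\}.
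\end{equation}
Since $\ell(ab)\equiv M(a)+M(b)\pmod 2$, for integer tolls every finite $D_s(a,b)$ satisfies
\begin{equation}
\label{eqn:parity}
D_s(a,b)\equiv M(a)+M(b)\pmod 2.
\end{equation}

Let $Q_s$ be the set of tuples $(x_1,\ldots,x_s;Y)$, with $x_t\in\Z_{\geq0}$ and $Y:B_s\to\Z$ obeying (\ref{eqn:side}), such that
\begin{align}
\label{eqn:loops}
D_{t-1}(z_t,z_t)&\geq0&&\text{for }1\leq t\leq s,\\
\label{eqn:diff}
Y(a)-Y(b)&\leq D_s(a,b)&&\text{for all }a,b\in B_s.
\end{align}

A $0$-route is a single edge, so $Q_0$ is the solution set of (\ref{eqn:side}) and (\ref{eqn:lip}). At the other extreme, $B_k$ is the set of terminals, where $Y$ is prescribed. By (R1), the routes from $z_t$ to itself are $(t-1)$-routes, and the routes between terminals are $k$-routes. Thus for $s=k$, condition (\ref{eqn:loops}) is (T2) and condition (\ref{eqn:diff}) is (T3). When $n$ is even, $K$ involves only white values, and it is imposed on skeps and toll fillings alike. It therefore remains to match $Q_0$ with $Q_k$.

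\begin{Proposition}
\label{prop:compress}
For $1\leq s\leq k$ there is a bijection $Q_{s-1}\to Q_s$.
\end{Proposition}

\begin{proof}
Write $z=z_s$. Fix $x_1,\ldots,x_{s-1}\in\Z_{\geq0}$ and a function $Y$ on $B_s$ obeying (\ref{eqn:side}). Set
\[
L=\max_{a\in B_s}\big(Y(a)-D_{s-1}(a,z)\big),\qquad
U=\min_{b\in B_s}\big(Y(b)+D_{s-1}(z,b)\big).
\]
Both numbers are finite. Indeed, repeated steps by $(-1,-1)$ lead from $z$ to a terminal, and stopping at the first vertex of $B_s$ gives an $(s-1)$-route. By (\ref{eqn:side}) and (\ref{eqn:parity}), we have $L\equiv M(z)\pmod 2$.

The fixed data extend to an element of neither set unless (\ref{eqn:loops}) holds for all $t\leq s$, and $Y(a)-Y(b)\leq D_{s-1}(a,b)$ for all $a,b\in B_s$. (In $Q_{s-1}$, the case $t=s$ of (\ref{eqn:loops}) appears as the case $a=b=z$ of (\ref{eqn:diff}).) Assume that these conditions hold.

An extension to $Q_{s-1}$ is now a choice of $Y(z)$ with
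\[
L\leq Y(z)\leq U,\qquad Y(z)\equiv L\pmod 2.
\]
By (\ref{eqn:rec}), an extension to $Q_s$ is a choice of $x_s\in\Z_{\geq0}$ with
\[
Y(a)-Y(b)\leq D_{s-1}(a,z)+D_{s-1}(z,b)-2x_s\quad\text{for all }a,b\in B_s.
\]
This last condition says precisely that $L+2x_s\leq U$. Hence $Y(z)=L+2x_s$ defines the required bijection.
\end{proof}

Lemma~\ref{lemma:skep} and Proposition~\ref{prop:compress} give a bijection $\Phi_{\lambda,\mu}^\nu$ from the hives of type $(\lambda,\mu,\nu)$ to $\TOLLS_{\lambda,\mu}^\nu$. This proves the count.

Now let $(\lambda,\mu,\nu,f)$ range over real vectors. Each $M_f(a)$ is a maximum of integer linear forms. Hence each $\ell(ab)$, and so each $\net(\omega)$, is a \emph{minimum} of finitely many such forms. The right side of (T3) is a \emph{maximum} of two. Therefore (T1)--(T3) amount to finitely many homogeneous integer linear inequalities. Exchanging $\lambda$ and $\mu$ changes neither (\ref{eqn:boundary}) nor the right side of (T3). This completes the proof of the Main Theorem.\qed

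\subsection{Schur positivity}

\begin{proof}[Proof of Corollary~\ref{cor:incl}]
The two pairs have the same boundary values (\ref{eqn:boundary}). So (T1), (T2) and all net lengths are the same for both, while (T3) is weaker for $(\lambda',\mu')$. This gives the inclusion and the description of the difference.

Although there can be exponentially many routes, (\ref{eqn:rec}) computes all $D_s(a,b)$ in $O(n^6)$ arithmetic operations. Each of its $k\leq n^2$ rounds adds $O(1)$ to the largest bit length. So (T1)--(T3) can be tested in polynomial time.

To compute $\Phi^\nu_{\lambda,\mu}$, apply the maps $\tau_m$, and then find $x_s=(Y(z_s)-L)/2$ and $D_s$ for $s=1,\ldots,k$. To invert it, compute all $D_s$ from the tolls, recover $Y(z_s)=L+2x_s$ for $s=k,\ldots,1$, and undo the $\tau_m$. Again each round adds $O(1)$ bits. The rhombus inequalities bound the difference of adjacent entries of a hive by the largest absolute value of a part of $\lambda,\mu,\nu$. Hence hives, and therefore toll fillings, have polynomial bit length. This proves membership in $\#{\sf P}$. The injection is $(\Phi_{\lambda',\mu'}^\nu)^{-1}\circ\Phi_{\lambda,\mu}^\nu$.
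\end{proof}

For skew shapes $\lambda/\alpha$ and $\mu/\beta$, where all four partitions have at most $k$ parts, let $d\in\Z^{2k}$ be the concatenation of $\lambda-\mu$ and $\alpha-\beta$. Define $d'$ in the same way from $\lambda'/\alpha'$ and $\mu'/\beta'$.

\begin{Corollary}
\label{cor:skew}
Suppose $\lambda+\mu=\lambda'+\mu'$, $\alpha+\beta=\alpha'+\beta'$, and $|d'_i-d'_j|\leq|d_i-d_j|$ for all $i,j$. Then each Schur coefficient of
\[
s_{\lambda'/\alpha'}\,s_{\mu'/\beta'}-s_{\lambda/\alpha}\,s_{\mu/\beta}
\]
counts the integer points of one polytope that lie outside a subpolytope. In particular it is nonnegative, and it is in $\#{\sf P}$.
\end{Corollary}

\begin{proof}
Take $n=2k$, $\widetilde\lambda=(\lambda,\beta^*)$ and $\widetilde\mu=(\mu,\alpha^*)$. Then $\widetilde\mu^*=(\alpha,\mu^*)$. Add a large constant to all parts of $\widetilde\lambda$ and $\widetilde\mu^*$. The resulting skew shape consists of $\lambda/\alpha$ and the $180$-degree rotation of $\mu/\beta$, sharing no row or column. Its Schur function is $s_{\lambda/\alpha}s_{\mu/\beta}$. So only partitions $\nu$ with at most $n$ parts occur in this product, and the coefficient of $s_\nu$ is $c_{\nu,\widetilde\mu^*}^{\widetilde\lambda}=c_{\widetilde\lambda,\widetilde\mu}^{\nu}$. The vector $\widetilde\lambda-\widetilde\mu$ is $d$ with its second half reversed. Now apply Corollary~\ref{cor:incl}.
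\end{proof}

Replacing the two shapes by their rowwise maximum and minimum gives $d'_i=|d_i|$. Replacing them by their average, rounded up and rounded down, gives $d'_i=(d_i\bmod 2)\in\{0,1\}$. Both choices meet the hypothesis. Thus Corollary~\ref{cor:skew} supplies counting rules for the cell transfer inequality and for Okounkov's inequality, both proved in \cite{LPP}.

Since all pairs with a given sum use the same coordinates, we can also intersect their polytopes.

\begin{Corollary}
Let $(\lambda^t,\mu^t)$, for $0\leq t\leq3$, be pairs with a common sum and with spreads $\delta^t$. If $\delta^0\leq\min(\delta^1,\delta^2)$ and $\delta^3\leq\max(\delta^1,\delta^2)$ entrywise, then
\[
c_{\lambda^0,\mu^0}^\nu+c_{\lambda^3,\mu^3}^\nu\ \geq\ c_{\lambda^1,\mu^1}^\nu+c_{\lambda^2,\mu^2}^\nu.
\]
\end{Corollary}

\begin{proof}
Put $F_t=\TOLLS^\nu_{\lambda^t,\mu^t}$. By (T3), we have $F_1\cup F_2\subseteq F_0$ and $F_1\cap F_2\subseteq F_3$.
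\end{proof}

For instance,
$s_{21}s_{21}+s_{2}s_{22}-s_{31}s_{11}-s_{32}s_{1}=s_{321}+2s_{222}+s_{2211}$.

\subsection{Further symmetries}

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
In each factor below, $\{i,j,k\}=\{1,2,3\}$. The Newell-Littlewood number and the stable $GL$ multiplicity are, respectively,
\[
\sum_{\kappa^{ij}=\kappa^{ji}}\ \prod_{i=1}^3c_{\kappa^{ij},\kappa^{ik}}^{\lambda^i}
\qquad\text{and}\qquad
\sum_{\kappa^{ij}}\ \prod_{i=1}^3c_{\kappa^{ij},\kappa^{ik}}^{\lambda^i}\,c_{\kappa^{ji},\kappa^{ki}}^{\mu^i};
\]
see \cite{Koike}. The first sum has one partition for each unordered pair $i\neq j$, and the second has one for each ordered pair. Only partitions with at most $n$ parts contribute.

For the first sum, take as coordinates the $\lambda^i$, the $\kappa^{ij}$ and three fillings $f^i$. Require that the $\kappa^{ij}$ be nonnegative and that
\[
(\kappa^{ij},\kappa^{ik},\lambda^i,f^i)\in C_n\qquad(i=1,2,3).
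\]
By the Main Theorem, the fibers of this cone have the correct number of integer points. Moreover, the condition indexed by $i$ does not depend on the order of $j$ and $k$. So permuting the indices $1,2,3$ preserves the cone.

For the second sum, use six $\kappa^{ij}$ and add fillings $g^i$ with $(\kappa^{ji},\kappa^{ki},\mu^i,g^i)\in C_n$. The group $S_3$ acts as before. Duality acts by $\lambda^i\leftrightarrow\mu^i$, $\kappa^{ij}\leftrightarrow\kappa^{ji}$ and $f^i\leftrightarrow g^i$.
\end{proof}

For odd $n$, duality can be made linear on $C_n$ itself.

\begin{Proposition}
If $n$ is odd, then $\prec$ can be chosen so that the symmetry $(\lambda,\mu,\nu)\mapsto(\lambda^*,\mu^*,\nu^*)$ also lifts to an integral linear involution of $C_n$, commuting with the exchange of $\lambda$ and $\mu$.
\end{Proposition}

\begin{proof}
Order the interior black vertices $(i,j)$ as follows. First list those with $i>j$, then their transposes in the corresponding order, and then those with $i=j$.

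On black vertices $i-j$ is even, and it changes by at most $2$ along an edge of $G$. So a walk from one side of the line $i=j$ to the other visits that line, and the black vertices on it are larger than all interior black vertices off it. Consequently the validity of (R1) and (R2) does not depend on how interior vertices on opposite sides are compared. Transposition therefore permutes the routes.

Put $f'(i,j)=f(j,i)$ at interior black vertices and $f'(i,j)=f(j,i)-|\nu|$ at white vertices. Then $f'$ satisfies (\ref{eqn:boundary}) for $(\lambda^*,\mu^*,\nu^*)$. Adding a constant to all white values does not change lengths, so transposed routes have equal net lengths. Finally, transposition sends $b_i$ to $b_{n+1-i}$, and $\lambda_i^*-\mu_i^*=-(\lambda_{n+1-i}-\mu_{n+1-i})$. Hence (T1)--(T3) are preserved.
\end{proof}

\section{An extended example of the Main Theorem}

Let $n=4$, $\lambda+\mu=(6,4,2,0)$ and $\nu=(5,4,2,1)$. There is one interior white value $p=f(1,1)$. The interior black vertices are $z=(2,1)\prec z'=(1,2)$, with tolls $x$ and $x'$. Drawing $(0,0)$ at the lower left, we have
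\[
\begin{array}{ccccc}
12\\
b_4&11\\
12&z'&9\\
b_3&p&z&5\\
10&b_2&6&b_1&0
\end{array}
\]
By (T1), $p\leq10$. Hence $M(z)=15$ and $M(z')=21$, while $M(b_1),\ldots,M(b_4)$ are $6,16,22,24$. The six edges of $G$ have lengths
\begin{gather*}
\ell(b_1z)=\ell(b_4z')=1,\qquad \ell(b_2z)=\ell(b_3z')=2p-19,\\
\ell(b_2b_3)=\ell(zz')=2p-18.
\end{gather*}
The route $b_2zb_2$ forces $p=10$. The routes $b_1zb_1$ and $b_4z'b_4$ give $x,x'\in\{0,1\}$. The only route in (T2) is $z'zz'$, and it adds no condition.

The intermediate vertices of a route between terminals form one of the words $\emptyset$, $z$, $z'$, $zz'$, $z'z$, $zz'z$. Writing $d=\lambda-\mu$, we find that the rest of (T3) reduces to
\begin{gather*}
|d_1-d_2|\leq2-2x,\qquad |d_2-d_3|\leq2,\qquad |d_3-d_4|\leq2-2x',\\
|d_i-d_j|\leq4-2x-2x'\quad\text{for }i\in\{1,2\},\ j\in\{3,4\}.
\end{gather*}
This single system computes $c_{\lambda,\mu}^\nu$ for every way of writing $(6,4,2,0)$ as $\lambda+\mu$. Table~\ref{table:ex} lists five of them. Exchanging $\lambda$ and $\mu$ leaves each set of fillings as it is, and the inclusions of Corollary~\ref{cor:incl} can be read off the fourth column.

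\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|l|c|}
\hline
$\lambda$&$\mu$&$d$&tolls $(x,x')$&$c_{\lambda,\mu}^{\nu}$\\ \hline
$(3,2,1,0)$&$(3,2,1,0)$&$(0,0,0,0)$&$(0,0),(1,0),(0,1),(1,1)$&$4$\\ \hline
$(4,3,1,0)$&$(2,1,1,0)$&$(2,2,0,0)$&$(0,0),(1,0),(0,1)$&$3$\\ \hline
$(4,2,1,0)$&$(2,2,1,0)$&$(2,0,0,0)$&$(0,0),(0,1)$&$2$\\ \hline
$(4,3,2,0)$&$(2,1,0,0)$&$(2,2,2,0)$&$(0,0),(1,0)$&$2$\\ \hline
$(5,3,1,0)$&$(1,1,1,0)$&$(4,2,0,0)$&$(0,0)$&$1$\\ \hline
\end{tabular}
\end{center}
\caption{\label{table:ex} Toll fillings for $\nu=(5,4,2,1)$}
\end{table}

\end{document}
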